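\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mt}{{\cal M}_{2}}
\newcommand{\Mn}{{\cal M}_{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\qed}{\ifhmode\unskip\nobreak\fi\quad\ensuremath\square}

{\theorembodyfont{\slshape}\newtheorem{prop}{Proposition}}
{\theorembodyfont{\slshape}\newtheorem{thm}[prop]{Theorem}}
{\theorembodyfont{\slshape}\newtheorem{cor}[prop]{Corollary}}
{\theorembodyfont{\slshape}\newtheorem{lemma}[prop]{Lemma}}

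\title{Rationality and covers of least degree for moduli of symplectic vector bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective curve of genus $g \geq 2$, and $\Mn$ the moduli space of semistable symplectic bundles of rank $2n$ over $X$. For $g=2$, Hitching constructed a generically finite cover of the tenfold $\Mt$ by a $\PP^5$-bundle. We show that there is a cover of degree one by a projective space: $\Mt$ is rational for every curve of genus $2$. For arbitrary $g$ and $n$, we construct a family of symplectic bundles over an open subset of a projective space whose classifying map to $\Mn$ is dominant and generically finite, of degree the largest power of $2$ dividing $2n$. This is the least possible degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g \geq 2$ over $\C$, with canonical bundle $K_X$. We begin by recalling the moduli spaces in question and what is known about their parametrisations.

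\subsection*{Symplectic bundles and their moduli}

\textbf{Definition:} A \textsl{symplectic bundle} is a vector bundle $W \to X$ together with a nowhere degenerate skew form $\theta \colon W \otimes W \to O_X$.

\medskip
We write $\Mn$ for the moduli space of semistable symplectic bundles of rank $2n$, where $n \geq 1$. The following standard facts come from its construction; see Ramanathan \cite{Rthn} and Hitching \cite{Hit1}, \S 1.

\begin{thm} \label{basic}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Mn$ is an irreducible projective variety of dimension
\[ N := n(2n+1)(g-1). \]
The points corresponding to stable vector bundles form a dense open subset $\Mn^s$.
\item Fix a line bundle $\Lambda$ of large degree. The pairs consisting of a semistable symplectic bundle $W$ of rank $2n$ and a basis of $H^{0}(X, W \otimes \Lambda) \cong \C^r$ are parametrised by a smooth irreducible variety ${\cal R}$. There is a $\GL_r$-equivariant universal bundle over ${\cal R} \times X$, and the stabiliser of a pair is the isometry group of $W$.
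\end{enumerate}
\end{thm}

A stable vector bundle has at most one symplectic form up to scalar. So for points of $\Mn^s$ we need not distinguish between isomorphism classes and isometry classes.

\subsection*{Covers of the moduli space}

\textbf{Definition:} A \textsl{cover} of $\Mn$ is a dominant, generically finite rational map $T \dashrightarrow \Mn$ from an irreducible variety. It is \textsl{modular} if over some dense open set $T^\circ$ it is the classifying map of a vector bundle on $T^{\circ} \times X$.

\medskip
For $g=2$, Hitching \cite{Hit1} considered the $\PP^5$-bundle $\mathbb{B}$ whose fibre over a stable bundle $E$ of rank $2$ and degree $-1$ is the extension space $\PP H^{1}(X, \Sym^{2}E)$. His main theorem states that the classifying map $\Phi \colon \mathbb{B} \to \Mt$ is a surjective morphism of degree $24$. Choe and Hitching \cite{CH} extended the construction to all $g$ and $n$. When $n(g-1)$ is even it gives a cover, whose degree is governed by the number of maximal Lagrangian subbundles of a general bundle. This number was found by Cheong, Choe and Hitching \cite{CCH}. In rank $4$ their formula gives
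\[ 2^{g-1} \left( 3^{g} - (-1)^{g} \right). \]
In particular the correct value of $\deg \Phi$ is $16$. None of our arguments depends on these counts.

The sources of these covers dominate the Jacobian of $X$, so they are not rational. As for rational sources, Narasimhan and Ramanan \cite{NR} showed that ${\cal M}_{1} \cong \PP^3$ when $g=2$. To our knowledge this is the only case in which $\Mn$ has been shown to be rational, or even stably rational. Following the work of King and Schofield \cite{KS} on vector bundles, Biswas and Hoffmann \cite{BH} proved rationality for a different moduli space, where $n$ is odd and the form takes values in a line bundle of odd degree. That space generically carries a Poincar\'e family, and $\Mn$ does not. They also showed (\cite{BH}, \S 4) that certain projective fibrations over $\Mn$ are rational, so that $\Mn$ is unirational.

\subsection*{Statement of the main theorem}

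\textbf{Motivation:} A cover describes $\Mn$ most efficiently when its source is simple and its degree is small. We therefore ask how small the degree can be made, and whether the source can be a single projective space.

\medskip\noindent
\textbf{Notation:} Throughout, $d$ is the largest power of $2$ dividing $2n$.

\begin{thm} \label{main}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every curve of genus $2$, there is a cover $\PP^{10} \dashrightarrow \Mt$ of degree $1$. That is, $\Mt$ is a rational variety.
\item For every curve of genus $g \geq 2$ and every $n \geq 1$, there is a modular cover $\PP^{N} \dashrightarrow \Mn$ of degree $d$. The degree of any modular cover of $\Mn$ is a multiple of $d$.
\end{enumerate}
\end{thm}

Thus in the situation of \cite{Hit1} the degree drops to $1$, or to $4$ if one insists on a family of bundles, and both values are optimal. The value $4$ persists for rank $4$ in every genus. Unlike $\Phi$, our covers are only rational maps. Resolving their indeterminacy gives surjective morphisms of the same degrees from smooth projective rational varieties.

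The divisibility in (ii) is a statement about the index of the gerbe over $\Mn^s$, a problem treated by Biswas, Coskun and Dhillon \cite{BCD}. We include a short proof for completeness. What is new is the existence of the covers.

The proof runs as follows. In \S 2 we describe a general symplectic bundle by a linear system of skew forms, together with a line at each zero of the Pfaffian. In \S 3 we collect some algebraic results on such data. For $g=n=2$ the lines amount to a square root, in $2 \times 2$ matrices, of the sextic defining $X$ modulo a quartic. A division of polynomials replaces the quartic by a quadratic, and ten coordinates can then be read off. For (ii) we attach to a general bundle an endomorphism of a $d$-dimensional space, and show that choosing an eigenvector leads to a rational variety. These arguments are given in \S 4, and \S 5 contains some consequences.

\section{Skew forms and elementary transformations}

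The description in this section is a symplectic version of the parameters of Tyurin \cite{Tyu}; compare also Bolognesi--Brivio \cite{BB} for vector bundles with trivial determinant.

Fix any line bundle $L$ of degree $g$. The system $|L^{2}|$ has dimension $g$ and no base points. Put $H = \C^{2n}$ and
\[ \FF := \wedge^{2} H^{*} \otimes H^{0}(X, L^{2}). \]
An element $\Omega \in \FF$ is a skew form on $H \otimes L^{-1}$, and $\Pf \Omega$ is a section of $L^{2n}$. Let $\FF^{\circ} \subset \FF$ be the open set where $\Pf \Omega$ has $2ng$ simple zeroes, and write $D_\Omega$ for the set of these zeroes. A block diagonal form built from $n$ general sections of $L^2$ shows that $\FF^\circ$ is nonempty. At each $p \in D_\Omega$ the determinant of $\Omega$ vanishes to order exactly $2$, so $\Ker \Omega(p)$ has dimension $2$. We define
\[ \TT := \left\{ \tau = \left( \Omega, (\ell_{p})_{p \in D_\Omega} \right) : \ \Omega \in \FF^{\circ}, \ \ell_{p} \hbox{ a line in } \Ker \Omega(p) \right\}. \]
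The projection $\TT \to \FF^\circ$ is \'etale locally a product with $(\PP^{1})^{2ng}$. Hence $\TT$ is a smooth irreducible $\GL(H)$-variety, with
\begin{equation} \dim \TT = n(2n-1)(g+1) + 2ng = N + 4n^{2}. \label{dimT} \end{equation}
To $\tau \in \TT$ we attach the elementary transformation
\[ W_{\tau} := \Ker \Big( H^{*} \otimes L \to \bigoplus_{p \in D_\Omega} \ell_{p}^{*} \otimes L|_{p} \Big). \]
These bundles have degree $0$ and form an algebraic family over $\TT$. The map $v \mapsto \Omega(v, \cdot)$ is an injection of sheaves $j_{\tau} \colon H \otimes L^{-1} \to W_\tau$.

\begin{lemma} \label{form}
There is a unique symplectic form on $W_\tau$ whose pullback by $j_\tau$ is $\Omega$. The kernel of $j_\tau$ on the fibre at $p \in D_\Omega$ is $\ell_p$.
\end{lemma}
\textbf{Proof}\\
Away from $D_\Omega$ the map $j_\tau$ is an isomorphism. Near $p \in D_\Omega$, trivialise $L$, choose a local coordinate $z$ centred at $p$, and take a basis $v_{1}, \ldots, v_{2n}$ of $H$ with $v_{1} \in \ell_p$. Then
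\[ z^{-1} \Omega(v_{1}, \cdot), \quad \Omega(v_{2}, \cdot), \quad \ldots, \quad \Omega(v_{2n}, \cdot) \]
are regular sections of $W_\tau$. Their determinant in $H^{*} \otimes L$ has a simple zero, so they are a local frame of $W_\tau$. In this frame the form induced by $\Omega$ has regular entries, and its Pfaffian is the unit $z^{-1} \Pf \Omega$. Both statements follow. \qed

\medskip
Let $\TT^{s} \subset \TT$ be the $\GL(H)$-invariant open set where $W_\tau$ is a stable vector bundle and $h^{0}(X, W_{\tau} \otimes L) = 2n$.

\begin{prop} \label{model}
The classifying map $\pi \colon \TT^{s} \to \Mn$ is dominant, and its nonempty fibres are the $\GL(H)$-orbits. For a fixed point $o \in X$ and general $W \in \Mn$, the evaluation map $H^{0}(X, W \otimes L) \to (W \otimes L)|_o$ is bijective.
\end{prop}
\textbf{Proof}\\
Call a symplectic bundle $W$ of rank $2n$ \textsl{regular} if $h^{0}(X, W \otimes L) = 2n$ and, for some identification of $H^{0}(X, W \otimes L)$ with $H$, the pullback $\Omega$ of $\theta$ by the evaluation map $H \otimes L^{-1} \to W$ lies in $\FF^\circ$. As $\chi(W \otimes L) = 2n$, this is an open condition in families.

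Firstly, we exhibit a semistable regular bundle. For a general line bundle $\eta$ of degree $0$, each of $|L \otimes \eta^{\pm 1}|$ consists of one divisor $D^{\pm}$. The assignment $\eta \mapsto D^{+} + D^{-} \in |L^{2}|$ has finite fibres, so it is dominant. Hence for general $\eta_{1}, \ldots, \eta_n$ the divisor $\sum_{i} (D_{i}^{+} + D_{i}^{-})$ is reduced. This is the divisor of $\Pf \Omega$ for the symplectic bundle $\bigoplus_{i} (\eta_{i} \oplus \eta_{i}^{-1})$, which is therefore regular. By Theorem \ref{basic}, a general point of $\Mn$ is stable and regular.

Now let $W$ be regular. The determinant of $H \otimes L^{-1} \to W$ is $\Pf \Omega$, so at $p \in D_\Omega$ the kernel of this map is a line $\ell_{p} \subset \Ker \Omega(p)$. This defines a point $\tau \in \TT$. The transposed map $W \to H^{*} \otimes L$, given by $w \mapsto \theta(w, \cdot)$, is injective with image in $W_\tau$. The degrees agree, so it is an isomorphism onto $W_\tau$, and it respects the forms. Thus $\pi$ is dominant.

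For $\tau \in \TT^s$, the map $j_\tau$ identifies $H$ with $H^{0}(X, W_{\tau} \otimes L)$. By Lemma \ref{form}, an isometry $W_{\tau} \to W_{\tau'}$ then induces an element of $\GL(H)$ taking $\tau$ to $\tau'$. The converse is clear. The last statement holds for $W_\tau$ whenever $\tau \in \TT^s$ and $o \notin D_\Omega$, hence for general $W$. \qed

\section{Linear systems of skew forms}

This section contains the algebra needed for Theorem \ref{main}. The first two subsections serve for part (i), and the other three for part (ii).

\subsection*{Nets of skew forms in four variables}

Let $H = P \otimes Q$, where $P$ and $Q$ have dimension $2$, and fix a nonzero $\epsilon \in \wedge^{2} Q^*$. The Pfaffian is a nondegenerate quadratic form on $\wedge^{2} H^*$, for which the decomposition
\[ \wedge^{2} H^{*} = ( \Sym^{2} P^{*} \otimes \epsilon ) \oplus ( \wedge^{2} P^{*} \otimes \Sym^{2} Q^{*} ) \]
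is orthogonal. Write $\Pi$ for the first summand. We recall a classical fact.

\begin{lemma} \label{nets}
The group $\GL(H)$ acts transitively on the $3$-dimensional subspaces of $\wedge^{2} H^*$ on which $\Pf$ is nondegenerate. The stabiliser of $\Pi$ is the image of $\GL(P) \times \GL(Q)$.
\end{lemma}
\textbf{Proof}\\
The map $\SL(H) \to \SO(\wedge^{2} H^{*})$ is surjective with kernel $\pm 1$. Transitivity follows from Witt's theorem, since the determinant of an isometry can be corrected by a reflection preserving $\Pi$. The stabiliser of $\Pi$ in $\SO(\wedge^{2} H^{*})$ is generated by $\SO(\Pi) \times \SO(\Pi^{\perp})$, which is the image of $\SL(P) \times \SL(Q)$, and by $-1$, which is the image of a scalar. Finally, $\GL(H) = \C^{*} \cdot \SL(H)$. \qed

\subsection*{Matrix square roots of a sextic}

Let $f \in \C[x]$ be squarefree of degree $6$, and put $\fg = \mathfrak{sl}(Q)$. The square of an element of $\fg$ is a scalar. In this way $Y \mapsto Y^2$ is a nondegenerate quadratic form on $\fg$, and conjugation identifies $\PGL(Q)$ with $\SO(\fg)$.

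Let $Z_m$ be the variety of pairs $(h, Y)$, where $h \in \C[x]$ is monic of degree $m$, squarefree and prime to $f$, and $Y \in \fg[x]$ satisfies
\[ \deg Y < m \quad \hbox{and} \quad Y^{2} \equiv f \pmod{h}. \]
By interpolation, such a pair is the same as an unordered set of $m$ points $(x_{i}, Y_{i})$ on the irreducible hypersurface $\{ Y^{2} = f(x) \} \subset \C \times \fg$, with the $x_i$ distinct and $f(x_{i}) \neq 0$. In particular $Z_m$ is irreducible.

The next result is the key to rationality. Its first step imitates the reduction of divisors on a hyperelliptic curve (Mumford \cite{Mum}, Cantor \cite{Can}), where $Y$ is a scalar polynomial.

\begin{prop} \label{reduction}
There is a dominant morphism from a dense $\PGL(Q)$-invariant open subset of $Z_4$ to $\C^9$ whose nonempty fibres are the $\PGL(Q)$-orbits.
\end{prop}
\textbf{Proof}\\
Call $Y \in \fg[x]$ of degree at most $3$ \textsl{admissible} if $f - Y^2$ is squarefree of degree $6$ and prime to $f$. This is an open condition, and it holds for a general constant $Y$. Let $I$ be the nonempty variety of triples $(Y, h, k)$ such that $Y$ is admissible, $h$ and $k$ are monic of degrees $4$ and $2$, and
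\[ f - Y^{2} = c \, h \, k \quad \hbox{for some } c \in \C^{*}. \]
Forgetting $k$ identifies $I$ with the open subset of $Z_4$ where $Y$ is admissible. On the other hand, division by $k$ gives
\[ Y = B + kA, \qquad A = A_{0} + A_{1}x, \quad B = B_{0} + B_{1}x, \]
and $B^{2} \equiv Y^{2} \pmod{k}$. So $(Y, h, k) \mapsto ((k, B), A_{0}, A_{1})$ identifies $I$ with the open subset of $Z_{2} \times \fg^2$ where $B + kA$ is admissible. In each case the missing polynomial is recovered by dividing $f - Y^2$ by the other one. Since $Z_4$ and $Z_{2} \times \fg^2$ are irreducible, they are equivariantly birational, and it suffices to treat the latter.

For $(k, B) \in Z_2$, the coefficients of
\[ B^{2} = B_{0}^{2} + (B_{0}B_{1} + B_{1}B_{0}) \, x + B_{1}^{2} \, x^{2} \]
give the Gram matrix of $(B_{0}, B_{1})$. We restrict to the open set where this matrix is invertible. There $B_{0}, B_{1}, [B_{0}, B_{1}]$ is a basis of $\fg$. Every invertible symmetric $2 \times 2$ matrix is the Gram matrix of a pair in $\fg$. By Witt's theorem, two pairs with the same invertible Gram matrix differ by an isometry. We may take it to be in $\SO(\fg)$, after composing if necessary with the reflection fixing the pair.

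Let $\rho_k$ be the remainder of $f$ on division by $k$. The condition $B^{2} \equiv f \pmod k$ says precisely that
\[ B^{2} = \rho_{k} + u k \quad \hbox{for some } u \in \C. \]
Hence the orbit of $((k,B), A_{0}, A_{1})$ is determined by nine invariants: the two nonleading coefficients of $k$, the number $u$, and the six coordinates of $A_0$ and $A_1$ in the basis above. If $k$ is squarefree and prime to $f$, then $\rho_{k} + uk$ has nonzero discriminant for general $u$. So our open set is nonempty, and general values of the nine invariants are attained. \qed

\subsection*{An equivariant projector}

We return to arbitrary $g$ and $n$. Using a basis of $H^{0}(X, L^{2})$, we write $\Omega \in \FF$ as a tuple $(\Omega_{0}, \ldots, \Omega_{g})$ of skew maps $H \to H^*$. When $\Omega_0$ is invertible, $\Omega_{0}^{-1}$ defines a symplectic form $\langle \, , \rangle$ on $H^*$, and the operators
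\[ J_{i} := \Omega_{i} \Omega_{0}^{-1} \in \End(H^{*}) \qquad (1 \leq i \leq g) \]
are self-adjoint. For fixed $\Omega_0$, every $g$-tuple of self-adjoint operators arises in this way.

\begin{lemma} \label{projector}
Suppose $(g,n) \neq (2,3)$. Then there is a $\GL(H)$-equivariant rational map $e \colon \FF \dashrightarrow \End(H^{*})$ whose values are projectors of rank $d$.
\end{lemma}
\textbf{Proof}\\
If $n \leq 2$ then $d = 2n$ and we take the identity. So suppose $n \geq 3$.

We claim that for general $\Omega$ the $J_i$ generate the algebra $\End(H^{*})$. One example suffices. Write $H^*$ as an orthogonal sum of $n$ symplectic planes. The self-adjoint operators are then the matrices of $2 \times 2$ blocks $(a_{ij})$ in which $a_{ji}$ is the adjugate of $a_{ij}$. Let $J_1$ be block diagonal with distinct scalar blocks. Polynomials in $J_1$ give the projectors onto the planes, so the algebra contains each individual block of each $J_i$. Let the blocks $a_{1j}$ of $J_2$ be identity matrices. The algebra then contains all matrices with scalar blocks. It remains to place two generators of the algebra of $2 \times 2$ matrices among the blocks. If $n \geq 4$, we use the blocks $a_{23}$ and $a_{24}$ of $J_2$. If $n=3$ and $g \geq 3$, we use the blocks $a_{23}$ of $J_2$ and of $J_3$. This proves the claim.

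Let ${\cal A}$ be the algebra of equivariant rational maps $\FF \dashrightarrow \End(H^{*})$, over the field $F = \C(\FF)^{\GL(H)}$. By the claim, some $4n^2$ words in the $J_i$ form a basis of $\End(H^{*}) \otimes \C(\FF)$. The coefficients of an equivariant map in this basis are invariant, so
\[ {\cal A} \otimes_{F} \C(\FF) = \End(H^{*}) \otimes \C(\FF). \]
Thus ${\cal A}$ is a central simple $F$-algebra of degree $2n$. Taking adjoints is an $F$-linear antiautomorphism, so the period of ${\cal A}$ divides $2$. The period and the index of a central simple algebra have the same prime factors (\cite{GS}, \S 4.5). Hence the index $\nu$ of ${\cal A}$ is a power of $2$ dividing $2n$, and so divides $d$. Write ${\cal A}$ as a matrix algebra over a division algebra of degree $\nu$. We take for $e$ a diagonal matrix with $d/\nu$ entries equal to $1$ and the others $0$. \qed

\subsection*{A rational slice}

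Let $\VV := \FF \oplus (H^{*})^{g}$, with points $(\Omega, \xi_{1}, \ldots, \xi_{g})$. By the computation in (\ref{dimT}), it has dimension $N + 4n^2$. The group $G := \GL(H) \times \C^*$ acts on $\VV$, the second factor by scaling all the $\xi_i$.

\begin{lemma} \label{slice}
There are a dense $G$-invariant open set $\VV^{\circ} \subset \VV$ and a rational subvariety $\Sigma \subset \VV^\circ$ of dimension $N-1$ which meets each orbit in $\VV^\circ$ exactly once.
\end{lemma}
\textbf{Proof}\\
Suppose that $\Omega_0$ is invertible and that $\chi(z) := \Pf(z \Omega_{0} - \Omega_{1}) / \Pf \Omega_0$ has $n$ distinct roots. Then $H^*$ is the orthogonal sum of $n$ eigenplanes of $J := J_1$, and $\chi(J) = 0$. If the components of $\xi_1$ and $\xi_2$ in each eigenplane are independent, then
\begin{equation} \xi_{1}, \ J\xi_{1}, \ \ldots, \ J^{n-1}\xi_{1}, \ \xi_{2}, \ J\xi_{2}, \ \ldots, \ J^{n-1}\xi_{2} \label{basis} \end{equation}
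is a basis of $H^*$. Put $m_{i} := \langle J^{i}\xi_{1}, \xi_{2} \rangle$. Let $\VV^\circ$ be the open set defined by the preceding conditions and $m_{0} \neq 0$. Let $\Sigma \subset \VV^\circ$ be the locus where (\ref{basis}) is the standard basis and $m_{0} = 1$.

An element of $G$ which leaves (\ref{basis}) unchanged is a pair of scalars. It fixes all the $\xi_i$, multiplies $\Omega$ by some $c \in \C^*$, and divides $m_0$ by $c$. Each $c$ arises from two elements of $G$. Hence stabilisers on $\VV^\circ$ are finite, and each orbit meets $\Sigma$ once. The point of intersection is found by expressing everything in the basis (\ref{basis}) and multiplying $\Omega$ by $m_0$. This defines a surjective morphism $\VV^{\circ} \to \Sigma$, so $\Sigma$ is irreducible of dimension $\dim \VV - \dim G = N-1$.

On $\Sigma$, the polynomial $\chi$ determines $J$. Together with $m_{1}, \ldots, m_{n-1}$ it determines every $m_i$. Since
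\[ \langle J^{i}\xi_{1}, J^{j}\xi_{2} \rangle = m_{i+j} \quad \hbox{and} \quad \langle J^{i}\xi_{a}, J^{j}\xi_{a} \rangle = 0 \quad (a = 1,2), \]
these data determine $\Omega_0$, and then $\Omega_{1} = J \Omega_0$. Therefore
\[ ( \chi; \ m_{1}, \ldots, m_{n-1}; \ \Omega_{2}, \ldots, \Omega_{g}; \ \xi_{3}, \ldots, \xi_{g} ) \]
is an injective morphism from $\Sigma$ to an affine space of dimension
\[ n + (n-1) + n(2n-1)(g-1) + 2n(g-2) = N-1. \]
As the characteristic is zero, it is birational. \qed

\subsection*{Monodromy of the zeroes of the Pfaffian}

\begin{lemma} \label{monodromy}
Suppose $h^{0}(X, L^{2} \otimes K_{X}^{-1}) \leq 1$. Let $D$ be the set of zeroes of $\Pf \Omega$ at the generic point of $\TT$, taken over an algebraic closure of $\C(\TT)$. Then every nonempty proper subset of $D$ has at least $2ng$ Galois conjugates.
\end{lemma}
\textbf{Proof}\\
Let $X^\circ$ be obtained from $X$ by removing the support of the divisor in $|L^{2} \otimes K_{X}^{-1}|$, if there is one. For general $\Omega$ we have $D_{\Omega} \subset X^\circ$. For distinct $p, q \in X^\circ$ we have $h^{1}(X, L^{2}(-p-q)) = 0$, so the linear map $\Omega \mapsto (\Omega(p), \Omega(q))$ is surjective. The Pfaffian is an irreducible polynomial. It follows that the triples $(\Omega, p, q)$ with $p \neq q$ in $X^\circ$ and $\Pf \Omega(p) = \Pf \Omega(q) = 0$ form an irreducible variety. Its pullback to $\TT$ is also irreducible, as $\TT \to \FF^\circ$ is smooth with irreducible fibres. Thus the Galois group is doubly transitive on $D$.

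Consequently the permutation module $\C^D$ is the sum of the constants and one nontrivial irreducible module. The characteristic function of a nonempty proper subset has nonzero components in both, so its conjugates span $\C^D$. There are therefore at least $|D| = 2ng$ of them. \qed

\section{Proof of the main theorem}

\subsection*{Rationality in rank 4 and genus 2}

Let $g = n = 2$, and write $X$ as $y^{2} = f(x)$ with $f$ squarefree of degree $6$. We apply \S 2 with $L = K_X$ and $H = P \otimes Q$. The sections of $K_{X}^{2}$ are the $a(x) (dx/y)^2$ with $\deg a \leq 2$, so a point of $\FF$ is a polynomial
\[ \Omega = \Omega_{0} + \Omega_{1} x + \Omega_{2} x^{2}, \qquad \Omega_{i} \in \wedge^{2} H^{*}. \]
Let $\mathbb{S} \subset \TT$ be the irreducible subvariety where $\Omega_{0}, \Omega_{1}, \Omega_2$ is a basis of $\Pi$. By Lemma \ref{nets}, a general $\GL(H)$-orbit in $\TT$ meets $\mathbb{S}$. By the same lemma and Proposition \ref{model}, the map $\pi \colon \mathbb{S} \cap \TT^{s} \to \Mt$ is dominant, and its nonempty fibres are the orbits of $\GL(P) \times \GL(Q)$.

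At a point of $\mathbb{S}$ we have $\Omega = S \otimes \epsilon$, where $S = S_{0} + S_{1}x + S_{2}x^2$ and the $S_i$ are a basis of $\Sym^{2} P^*$. Then $\Pf \Omega$ is a nonzero constant multiple of $\det S$. We restrict to the dense open set where $\det S_{2} \neq 0$, and put
\[ q(t_{0}, t_{1}, t_{2}) := \frac{\det (t_{0}S_{0} + t_{1}S_{1} + t_{2}S_{2})}{\det S_{2}}, \qquad h(x) := q(1, x, x^{2}). \]
Let $s$ be the coefficient of $t_{1}^{2}$ in $q$. Giving a ternary quadratic form in which $t_{2}^{2}$ has coefficient $1$ is equivalent to giving the monic quartic $h$ and the number $s$. Since $\Omega \in \FF^\circ$, the roots $x_{1}, \ldots, x_4$ of $h$ are distinct and are not roots of $f$, and $D_\Omega$ consists of the eight points $(x_{i}, \pm y_{i})$ over them.

At either point over $x_i$ we have
\[ \Ker \Omega = \Ker S(x_{i}) \otimes Q, \]
where $\Ker S(x_{i})$ is a line in $P$. So the lines $\ell_p$ at the points $(x_{i}, \pm y_{i})$ have the form $\Ker S(x_{i}) \otimes \lambda_{i}^{\pm}$, for arbitrary lines $\lambda_{i}^{\pm} \subset Q$. Let $\mathbb{S}^\circ$ be the dense open set where, in addition, $\lambda_{i}^{+} \neq \lambda_{i}^{-}$ for each $i$. There we define $Y_{i} \in \fg$ to have eigenvalue $\pm y_i$ on $\lambda_{i}^{\pm}$. This does not depend on which square root of $f(x_{i})$ is called $y_i$. It sets up a bijection between pairs of distinct lines and solutions of $Y_{i}^{2} = f(x_{i})$ in $\fg$. Let $Y \in \fg[x]$ be the polynomial of degree at most $3$ with $Y(x_{i}) = Y_i$. We obtain a morphism
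\[ \mathbb{S}^{\circ} \to \C \times Z_{4}, \qquad \tau \mapsto (s, (h, Y)). \]

All nondegenerate ternary quadratic forms over $\C$ are equivalent, so the image is the dense open set where the form $q$ determined by $(s,h)$ is nondegenerate. The group $\GL(P)$ acts on $\Sym^{2} P^*$ through $\C^{*} \cdot \SO_3$, which is the group of all linear maps preserving $\det$ up to a scalar. Hence $q$ determines the basis $(S_{0}, S_{1}, S_{2})$ up to $\GL(P)$. As $\GL(P)$ does not move the $\lambda_{i}^{\pm}$, the nonempty fibres of our morphism are the $\GL(P)$-orbits. The group $\GL(Q)$ only rescales $S$, so it fixes $s$ and $h$, and it acts on $Y$ by conjugation.

Now compose with the map of Proposition \ref{reduction}. On a dense open subset of $\mathbb{S}^{\circ} \cap \TT^s$ we get a dominant morphism $\beta$ to $\C \times \C^9$ with the same fibres as $\pi$. The image of $(\pi, \beta)$ in $\Mt \times \C^{10}$ is irreducible and constructible, and it projects injectively and dominantly to each factor. Both projections are therefore birational. This proves Theorem \ref{main} (i). \qed

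\subsection*{The degree of a modular cover}

We now prove the last assertion of Theorem \ref{main} (ii). The method, which is to extend a sheaf to a point with a large automorphism group, is that of Dr\'ezet--Narasimhan \cite{DN} and Hoffmann \cite{Hof}.

\begin{prop} \label{lower}
The degree $\delta$ of a modular cover of $\Mn$ is divisible by $d$.
\end{prop}
\textbf{Proof}\\
Write $d = 2^a$ and $\C^{2n} = (\C^{2})^{\otimes a} \otimes \C^{2n/d}$, with a symplectic form on the first factor and orthogonal forms on the others. Let the quaternion group of order $8$ act on the first factor $\C^2$, and a dihedral group of order $8$ on each of the next $a-1$. These generate a finite subgroup $\Gamma \subset \mathrm{Sp}_{2n}\C$, which acts irreducibly on $(\C^{2})^{\otimes a}$. Each $\gamma \neq \pm 1$ in $\Gamma$ is conjugate to $-\gamma$. So if $-1$ acts as $-1$ in a representation of $\Gamma$, the character vanishes outside $\{ \pm 1 \}$. Such a representation is then a multiple of $(\C^{2})^{\otimes a}$, and its dimension is divisible by $d$.

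Let $\rho \in {\cal R}$ be a point lying over the trivial symplectic bundle, and view $\Gamma$ as a subgroup of its stabiliser. The element $-1$ acts trivially on ${\cal R}$, and as $-1$ on the universal bundle ${\cal W}$.

After shrinking, the cover is a finite \'etale map $T \to U$ onto an open set $U \subset \Mn^s$, classifying a bundle ${\cal V}$ over $T \times X$. Let ${\cal R}_{U} \subset {\cal R}$ be the inverse image of $U$. By stability, the spaces $\mathrm{Hom}({\cal V}_{t}, {\cal W}_{w})$ form a line bundle over $T \times_{U} {\cal R}_U$. Its direct image on ${\cal R}_U$ is a $\Gamma$-equivariant bundle of rank $\delta$, on which $-1$ acts as $-1$. Choose a coherent extension inside its direct image on ${\cal R}$, and take the sum of the $\Gamma$-translates. This is a $\Gamma$-equivariant coherent sheaf ${\cal F}$ on ${\cal R}$, on which $-1$ still acts as $-1$. Since ${\cal R}$ is smooth and irreducible,
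\[ \delta = \sum_{i} (-1)^{i} \dim \mathrm{Tor}_{i}^{{\cal O}_{{\cal R}, \rho}} ( {\cal F}_{\rho}, \C ). \]
By the first paragraph, each term is divisible by $d$. \qed

\subsection*{A modular cover of degree $d$}

Suppose that $(g,n) \neq (2,3)$, and let $e$ be as in Lemma \ref{projector}. Take $L$ general, so that $h^{0}(X, L^{2} \otimes K_{X}^{-1}) \leq 1$. Fix a second line bundle $M \not\cong L$ of degree $g$ and a point $o \in X$. Choose a basis $w_{0}, \ldots, w_g$ of $H^{0}(X, L \otimes M)$ such that $w_{1}, \ldots, w_g$ vanish at $o$ and $w_0$ does not. By the definition of $W_\tau$,
\[ H^{0}(X, W_{\tau} \otimes M) = \Big\{ \sigma = \sum_{i=0}^{g} \sigma_{i} w_{i} : \ \sigma_{i} \in H^{*}, \ \sigma(p)|_{\ell_p} = 0 \hbox{ for all } p \in D_{\Omega} \Big\}. \]
If $o \notin D_\Omega$, then $\sigma \mapsto \sigma_0$ is the evaluation map at $o$. By Proposition \ref{model}, applied to both $L$ and $M$, it is an isomorphism onto $H^*$ for general $\tau$.

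Let $\TT' \subset \TT^s$ be the dense invariant open set where $\sigma \mapsto \sigma_0$ is an isomorphism and $e = e(\Omega)$ is defined. For $\tau \in \TT'$, the rule $\sigma_{0} \mapsto e \sigma_1$ gives an endomorphism $\varphi_\tau$ of the $d$-dimensional space $e H^*$. Its eigenspace for the eigenvalue $t$ is identified with
\[ V_{\tau, t} := \left\{ \sigma \in H^{0}(X, W_{\tau} \otimes M) : \ e \sigma_{0} = \sigma_{0}, \ e \sigma_{1} = t \sigma_{0} \right\}. \]
Let $\EE$ be the variety of triples $(\tau, t, \sigma)$ with $\tau \in \TT'$, $t \in \C$ and $\sigma \in V_{\tau, t}$, such that
\begin{equation} \sigma(p) \hbox{ is not zero on } \Ker \Omega(p), \hbox{ for each } p \in D_{\Omega}. \label{nonvanishing} \end{equation}
The group $G = \GL(H) \times \C^*$ acts on $\EE$, the second factor by scaling $\sigma$.

\begin{lemma} \label{dominant}
The projection $\EE \to \TT'$ is dominant.
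\end{lemma}
\textbf{Proof}\\
We work at the geometric generic point $\tau$ of $\TT$, with $D$ as in Lemma \ref{monodromy}. For each eigenvalue $t$ of $\varphi_\tau$, let $D_{t} \subseteq D$ be the set of $p$ such that $\sigma(p)$ vanishes on $\Ker \Omega(p)$ for all $\sigma \in V_{\tau, t}$.

The local sections of $H^{*} \otimes L$ vanishing on $\Ker \Omega(p)$ for all $p \in D$ form a subsheaf of colength $4ng$. It contains the image of $\Omega \colon H \otimes L^{-1} \to H^{*} \otimes L$, which has the same colength, so the two coincide. If $D_t$ were equal to $D$, then $V_{\tau, t}$ would embed in $H^{0}(X, H \otimes L^{-1} \otimes M) = 0$. Hence $D_{t} \neq D$.

The Galois group permutes the sets $D_t$, and there are at most $d < 2ng$ of them. By Lemma \ref{monodromy}, they are all empty. Thus a general element of each eigenspace satisfies (\ref{nonvanishing}). \qed

\begin{lemma} \label{linear}
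The variety $\EE$ is $G$-equivariantly isomorphic to a dense open subset of $\C \times \VV$, where $G$ acts trivially on $\C$.
\end{lemma}
\textbf{Proof}\\
We send $(\tau, t, \sigma)$ to $(t, \Omega, \xi_{1}, \ldots, \xi_{g})$, where
\[ \xi_{1} = \sigma_{0} + (1-e) \sigma_{1} \quad \hbox{and} \quad \xi_{i} = \sigma_{i} \hbox{ for } i \geq 2. \]
By (\ref{nonvanishing}), the section $\sigma$ determines the lines $\ell_p$. So an inverse is given by
\[ \sigma_{0} = e \xi_{1}, \qquad \sigma_{1} = t \, e \xi_{1} + (1-e) \xi_{1}, \qquad \ell_{p} = \Ker \Omega(p) \cap \Ker \sigma(p). \]
These formulas define a point of $\EE$ exactly when $\Omega \in \FF^\circ$, the projector $e(\Omega)$ is defined, (\ref{nonvanishing}) holds, and the resulting $\tau$ lies in $\TT'$. These conditions are open, and by Lemma \ref{dominant} they can be satisfied. \qed

\medskip
The map $\EE \to \TT' \to \Mn$ is dominant and $G$-invariant. By Lemmas \ref{slice} and \ref{linear}, it restricts to a dominant rational map
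\[ \Psi \colon \C \times \Sigma \dashrightarrow \Mn. \]
The source is rational of dimension $N$, so $\Psi$ is a cover. It is modular, since it classifies the pullback of the family $(W_{\tau})$.

It remains to find the degree. We have $\dim \EE = N + 4n^{2} + 1 = \dim \TT + 1$, so a general fibre of $\EE \to \TT'$ has dimension $1$. Such a fibre is a union of open subsets of the eigenspaces of $\varphi_\tau$, and therefore consists of at most $d$ orbits of $\C^*$. By Proposition \ref{model}, a general fibre of $\EE \to \Mn$ consists of at most $d$ orbits of $G$. Each of these meets $\C \times \Sigma$ at most once, so $\deg \Psi \leq d$. Equality follows from Proposition \ref{lower}.

\subsection*{Rank 6 and genus 2}

Finally, let $(g,n) = (2,3)$, so that $d = 2$. Here we use an extension space, as in \cite{Hit1}. Fix $L$ of degree $2$ and put $E = \C^{3} \otimes L^{-1}$. Then
\[ H^{1}(X, \Sym^{2} E) = \Sym^{2} \C^{3} \otimes H^{1}(X, L^{-2}) \cong ( \Sym^{2} \C^{3} )^{5}. \]
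This space parametrises a family of symplectic extensions of $E^*$ by $E$, by a criterion of Ramanan (\cite{Hit2}, \S 2). The stabiliser of a Lagrangian subspace in $\mathrm{Sp}_{6}\C$ is $\GL_{3} \ltimes \Sym^{2} \C^3$. So the orbits of $\mathrm{Aut}(E) = \GL_3$ in $H^{1}(X, \Sym^{2} E)$ correspond bijectively to the isomorphism classes of pairs consisting of a symplectic bundle and a Lagrangian subbundle isomorphic to $E$.

\begin{lemma} \label{two}
A general $W \in {\cal M}_3$ has exactly two Lagrangian subbundles isomorphic to $E$.
\end{lemma}
\textbf{Proof}\\
Let $W = W_\tau$ with $\tau \in \TT^s$ general. By Lemma \ref{form}, such subbundles correspond to the $3$-dimensional subspaces $H_{1} \subset H$ which are isotropic for $\Omega_{0}, \Omega_{1}, \Omega_2$ and contain none of the $\ell_p$.

Let ${\cal U}$ be the tautological subbundle over $\mathrm{Gr}(3,6)$. The isotropic subspaces are the zeroes of a general section of the globally generated bundle $(\wedge^{2} {\cal U}^{*})^{\oplus 3}$. Now $c_{3}(\wedge^{2} {\cal U}^{*})$ is the Schubert class of the partition $(2,1)$, whose cube has degree $2$. So there are two isotropic subspaces.

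In a basis of $H$ adapted to one of them, $H_1$, the Pfaffian of $\Omega$ is up to sign the determinant of the off-diagonal $3 \times 3$ block. If $H_1$ contained $\Ker \Omega(p)$ for some $p \in D_\Omega$, this block would have corank at least $2$ at $p$, and $\Pf \Omega$ would have a multiple zero. Hence general lines $\ell_p$ lie in neither subspace. \qed

\medskip
A stable $W$ has only scalar automorphisms, so the two pairs in Lemma \ref{two} are not isomorphic. Thus the classifying map $(\Sym^{2} \C^{3})^{5} \dashrightarrow {\cal M}_3$ is dominant, and a general fibre consists of two $\GL_3$-orbits.

A general $5$-tuple of symmetric matrices can be transformed so that the first is the identity and the second is diagonal. The remaining ambiguity is the group $\Delta$ of signed permutation matrices modulo $\pm 1$. So the quotient by $\GL_3$ is birational to
\[ \left( \C^{3} \oplus ( \Sym^{2} \C^{3} )^{3} \right) / \Delta. \]
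On the three off-diagonal entries of one symmetric matrix, $\Delta$ acts faithfully by permutations and even numbers of sign changes. This is a reflection group, so its ring of invariants is polynomial. The no-name lemma (see \cite{CTS}) says that if a finite group acts linearly on $V \oplus V'$ and faithfully on $V$, then the quotient of $V \oplus V'$ is birational to the product of $V'$ with the quotient of $V$. Hence our quotient is rational.

The same normal form shows that $\GL_{3} / \{ \pm 1 \}$ acts generically freely. This group is isomorphic to $\GL_3$ by $\gamma \mapsto \gamma / \det \gamma$, so by Hilbert's Theorem 90 the quotient map has a rational section. Restricting the family of extensions to this section gives a modular cover of ${\cal M}_3$ of degree $2$ with rational source. Theorem \ref{main} is now proved in all cases. \qed

\section{Applications and future work}

The coordinates found in genus $2$ involve no choice of Weierstrass point or of square root. This has an arithmetic consequence.

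\begin{cor}
Suppose that $X$ is given by $y^{2} = f(x)$, where $f$ is a squarefree sextic with coefficients in a subfield $F \subseteq \C$. Then $\Mt$ is rational over $F$.
\end{cor}
\textbf{Proof}\\
Take $P$, $Q$ and $\epsilon$ to be defined over $\mathbb{Q}$. An automorphism $\gamma$ of $\C$ over $F$ acts on the points of $\Mt$ by $W_{\tau} \mapsto W_{\gamma(\tau)}$. The formation of $(s, h, Y)$ from $\tau$ commutes with $\gamma$, and so does that of the nine invariants in Proposition \ref{reduction}. The birational map $\Mt \dashrightarrow \C^{10}$ therefore commutes with every such $\gamma$, and so is defined over $F$. \qed

\medskip
When $n$ is odd we have $d=2$. As a quadratic extension of function fields is Galois, Theorem \ref{main} (ii) gives the following.

\begin{cor}
For odd $n$ and any $g \geq 2$, the variety $\Mn$ is birational to the quotient of $\PP^N$ by a birational involution.
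\end{cor}

One would like to know whether $\Mn$ is rational for all $n$ when $g=2$. We have not been able to decide this for any $n \geq 3$. The proof of Theorem \ref{main} (i) rests on the fact that the lines $\PP ( \Ker \Omega(p) )$ are all identified with the single line $\PP Q$, and we know of no substitute for this in higher rank. By Proposition \ref{lower}, a birational parametrisation could not come from a family of bundles. The first case to consider is ${\cal M}_3$, where the question concerns the involution exchanging the two subbundles of Lemma \ref{two}.

\end{document}
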